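\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\def\bfa{{\mathbf a}}\def\bfr{{\mathbf r}}\def\bfx{{\mathbf x}}
\def\bfalp{{\boldsymbol\alpha}}\def\bfbet{{\boldsymbol\beta}}
\def\gra{{\mathfrak a}}\def\grb{{\mathfrak b}}
\def\grC{{\mathfrak C}}\def\grS{{\mathfrak S}}
\def\grM{{\mathfrak M}}\def\grm{{\mathfrak m}}
\def\calB{{\mathcal B}}\def\calD{{\mathcal D}}
\def\calE{{\mathcal E}}\def\calH{{\mathcal H}}
\def\dbZ{{\mathbb Z}}\def\dbQ{{\mathbb Q}}\def\dbR{{\mathbb R}}\def\dbC{{\mathbb C}}
\def\eps{\varepsilon}\def\le{\leqslant}\def\ge{\geqslant}
\def\d{{\,{\rm d}}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Discrete restriction and the singular series]{Discrete Fourier restriction and the singular series: the best constant}
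\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that when $s$ is an integer with $s\ge C_0(k\log k)^2$, the best constant in the discrete restriction inequality for the $2s$-th moment on the curve $(n,n^2,\ldots,n^k)$, with $|n|\le N$, is
$$\bigl(\grS\,\grC_\infty+O(N^{-1/2})\bigr)(2N+1)^{s-k(k+1)/2}.$$
Here $\grS$ is the singular series from Vinogradov's mean value theorem, and $\grC_\infty$ is a Euclidean extension constant. The main step is a proof that constant weights maximise the corresponding moment of complete exponential sums, for every modulus. For odd moments, the singular series can be the wrong factor even when the exponent is exponentially large in $k$.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the exact size of the constant in the periodic Strichartz inequality for the moment curve. Fix an integer $k\ge2$, and put
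$$\kappa=k(k+1)/2\quad\text{and}\quad\psi(x;\bfalp)=\alpha_1x+\ldots+\alpha_kx^k.$$
Given a natural number $N$ and a complex sequence $(\gra_n)$, write $X=2N+1$ and
$$f_\gra(\bfalp;N)=\sum_{|n|\le N}\gra_ne(\psi(n;\bfalp)),$$
where $e(z)=e^{2\pi iz}$. Let $K_{p,N}$ be the least number for which one always has
\begin{equation}\label{1.1}
\int_{[0,1)^k}|f_\gra(\bfalp;N)|^p\d\bfalp\le K_{p,N}^p\biggl(\sum_{|n|\le N}|\gra_n|^2\biggr)^{p/2}.
\end{equation}

Wooley \cite[Theorem 1.1]{Woo2015} proved that $K_{p,N}^p\ll N^{p/2-\kappa}$ when $p>2k(k+1)$, and that the same holds with a loss of $N^\eps$ when $p=2k(k+1)$. Bourgain, Demeter and Guth \cite[Theorem 4.1]{BDG2016}, and later Wooley \cite{Woo2019} by another method, reached the critical exponent. They showed that for each $\eps>0$ one has
\begin{equation}\label{1.2}
K_{2\kappa,N}\ll N^\eps.
\end{equation}
By an $\eps$-removal argument of the kind introduced by Bourgain \cite{Bou1993}, this gives the order of magnitude of $K_{p,N}$ for $p>2\kappa$. When $k=2$, the order of magnitude for $2<p\le6$ has recently been found by Deng, Fan, Guo, Guo and Luo \cite{DFGGL}, and independently for $p=6$ by Li and Yung \cite{LY2026}. None of these results identifies the constant.

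Two quantities enter our formula for it. When $q\ge1$, $\bfa\in\dbZ^k$ and $u:\dbZ/q\dbZ\to\dbC$, put
$$S(q,\bfa;u)=q^{-1}\sum_{x=1}^qu(x)e(\psi(x;\bfa)/q).$$
The first is the singular series of Vinogradov's mean value theorem,
$$\grS(p)=\sum_{q=1}^\infty\sum_{\substack{\bfa\bmod q\\(q,a_1,\ldots,a_k)=1}}|S(q,\bfa;1)|^p.$$
The second is the Euclidean extension constant
$$\grC_\infty(p)=\sup_u\int_{\dbR^k}\biggl|\int_{-1/2}^{1/2}u(x)e(\psi(x;\bfbet))\d x\biggr|^p\d\bfbet,$$
in which $u$ runs over the unit sphere of $L^2[-\frac12,\frac12]$. Our main conclusion is proved in \S6.

\begin{theorem}\label{theorem1.1}
There is an absolute constant $C_0$ such that, whenever $k\ge2$ and $s$ is an integer with $s\ge C_0(k\log k)^2$, one has
$$K_{2s,N}^{2s}=\bigl(\grS(2s)\grC_\infty(2s)+O_{s,k}(X^{-1/2})\bigr)X^{s-k(k+1)/2}.$$
\end{theorem}

For the sequence $\gra_n=1$, the classical asymptotic formula has the same singular series, multiplied by the singular integral in place of $\grC_\infty$. Thus one gains nothing by biasing the weights towards particular residue classes. The constant $A_{p,N}$ in the dual restriction inequality of \cite{Woo2015} equals $K_{p,N}^2$, so it is determined as well.

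The arithmetic content of Theorem \ref{theorem1.1} is the following exact inequality.

\begin{theorem}\label{theorem1.2}
Let $k$ and $s$ be as in Theorem \ref{theorem1.1}. Then for every $q\ge1$ and every $u:\dbZ/q\dbZ\to\dbC$, one has
$$\sum_{\bfa\bmod q}|S(q,\bfa;u)|^{2s}\le\biggl(q^{-1}\sum_{x=1}^q|u(x)|^2\biggr)^s\sum_{\bfa\bmod q}|S(q,\bfa;1)|^{2s}.$$
\end{theorem}

The closest earlier result is due to Biswas, Carneiro, Flock, Madrid, Oliveira e Silva, Stovall and Tautges \cite{BCF2026}. They proved the analogous inequality for $s=k$ over finite fields of characteristic exceeding $k$, where the underlying equations have only diagonal solutions. In Theorem \ref{theorem1.2} the difficulty lies with the powers of primes below $k^2$. For these moduli Weil's bound is of no help, and many non-constant phases can have $|S(q,\bfa;1)|$ very close to $1$.

The passage from complete sums to \eqref{1.1} can be made, with a power saving, at every supercritical exponent. Let $C(q;p)$ be the maximum of $\sum_{\bfa\bmod q}|S(q,\bfa;u)|^p$ over functions $u$ of mean square $1$. When $\varpi$ is prime, let $\grC_\varpi(p)$ be the limit of the non-decreasing sequence $C(\varpi^b;p)$.

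\begin{theorem}\label{theorem1.3}
Let $k\ge2$, and let $p>k(k+1)$ be real. Then $\grC_\infty(p)$ and $\prod_\varpi\grC_\varpi(p)$ are finite, and for some $\delta=\delta(p,k)>0$ one has
$$K_{p,N}^p=\biggl(\grC_\infty(p)\prod_\varpi\grC_\varpi(p)+O_{p,k}(X^{-\delta})\biggr)X^{p/2-\kappa}.$$
When $p\ge16k(2k+5)$, one may take $\delta=\frac12$.
\end{theorem}

Plainly $\prod_\varpi\grC_\varpi(p)\ge\grS(p)$. In \S7 we show that the integrality of $s$ in Theorem \ref{theorem1.1} cannot be dispensed with.

\begin{theorem}\label{theorem1.4}
When $k$ is sufficiently large and $p=2^{k+1}-3$, one has $\prod_\varpi\grC_\varpi(p)>\grS(p)$.
\end{theorem}

We know of no such obstruction for even exponents.

\begin{conjecture}\label{conjecture1.5}
One has $\prod_\varpi\grC_\varpi(2s)=\grS(2s)$ for every integer $s>k(k+1)/2$.
\end{conjecture}

Our range for $s$ falls short of this by a factor $O((\log k)^2)$. For the smaller values of $s$ we obtain only Theorem \ref{theorem1.3}. We do not evaluate $\grC_\infty$ in closed form, and we prove nothing new at the critical exponent.

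The argument runs as follows. In \S2 we compare the extension operator on the major arcs with a product of local operators. In \S3 we use the Euler--Lagrange equation to show that an extremal exponential sum is concentrated on one translate of the major arcs, with a polynomially small tail. This is a quantitative form of Lions' concentration-compactness principle \cite{Lio1984}. For $k=1$, the convergence of such constants to their Euclidean counterparts was studied by Levin and Lubinsky \cite{LL2015}.

In \S4 we bound the moments of complete sums uniformly in the prime. In \S5 we regard a generating function for these moments as the partition function of a system of plane rotators. Ginibre's correlation inequality \cite{Gin1970} and a rearrangement in the manner of Lorentz \cite{Lor1953} then compare an arbitrary weight with constant weights. The resulting bound resembles the chessboard estimates of Fr\"ohlich and Lieb \cite{FL1978}. Returning to a single moment loses a bounded factor, which we remove in \S6.

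In \S\S2 and 3, implicit constants may depend on $k$, $p$ and $\eps$. From \S4 onwards they are absolute, and do not depend on $C_0$.

\section{The operator on the major arcs}
Put $\|\gra\|^2=X^{-1}\sum_{|n|\le N}|\gra_n|^2$ and $E\gra=X^{-1}f_\gra$, so that $|E\gra|\le\|\gra\|$. Let $\mu$ be $X^\kappa$ times Lebesgue measure on $(\dbR/\dbZ)^k$, and take all $L^p$ norms on the torus with respect to $\mu$. If $\Lambda_p$ is the norm of $E$ as a map into $L^p$, then
\begin{equation}\label{2.1}
K_{p,N}^p=\Lambda_p^pX^{p/2-\kappa}.
\end{equation}
The operator $EE^*$ is convolution with $T=E1$. Multiplication of $\gra_n$ by a phase $e(\psi(n;\bfbet))$ translates $E\gra$.

When $R\ge2$, let $\grM(R)$ be the set of points $\bfalp$ of the form
\begin{equation}\label{2.2}
\alpha_j=a_j/q+\beta_jX^{-j}\quad(1\le j\le k),
\end{equation}
with $q\le R$ and $|\bfbet|=\max_j|\beta_j|\le R$. Let $\grm(R)$ be its complement. Then $\grM(R)\pm\grM(R')\subseteq\grM(RR')$. By \cite[Theorem 7.2]{Vau1997}, the relation \eqref{2.2} implies that
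\begin{equation}\label{2.3}
T(\bfalp)=S(q,\bfa;1)\int_{-1/2}^{1/2}e(\psi(x;\bfbet))\d x+O\bigl(q(1+|\bfbet|)/X\bigr).
\end{equation}
When $(q,a_1,\ldots,a_k)=1$, the main term is $O(q^{\eps-1/k}(1+|\bfbet|)^{-1/k})$, by \cite[Theorems 7.1 and 7.3]{Vau1997}. The minor arc estimate recorded in \cite[\S7]{Woo2015} states that $T(\bfalp)\ll N^{\eps-1/(4k^2)}$, unless \eqref{2.2} holds with $q$ and $|\bfbet|$ both $O(N^{1/(2k)})$. Writing $R_X=X^{1/(2k+5)}$, we therefore have
\begin{equation}\label{2.4}
\sup_{\bfalp\in\grm(R)}|T(\bfalp)|\ll R^{-1/(2k)}\quad(2\le R\le R_X).
\end{equation}

Let $\Gamma_p(R;X)$ be the norm of $E$ as a map into $L^p(\grM(R))$. We compare this with a quantity independent of $X$. Let $\Omega(R)$ be the set of pairs $(\bfr,\bfbet)$, where $\bfr\in(\dbQ/\dbZ)^k$ has order at most $R$ and $|\bfbet|\le R$. Equip it with the product of counting measure and Lebesgue measure. With $Q=\lfloor R\rfloor!$, put
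$$\calE u(\bfr,\bfbet)=Q^{-1}\sum_{y=1}^Q\int_{-1/2}^{1/2}u(y,x)e(\psi(y;\bfr)+\psi(x;\bfbet))\d x.$$
Let $\Gamma_p(R)$ be the norm of $\calE$, as a map from $L^2$ of the probability space $(\dbZ/Q\dbZ)\times[-\frac12,\frac12]$ into $L^p(\Omega(R))$.

\begin{lemma}\label{lemma2.1}
Let $p\ge2$. When $2\le R\le R_X$, one has
\begin{equation}\label{2.5}
\Gamma_p(R;X)^2=\Gamma_p(R)^2+O(R^{2k+4}/X).
\end{equation}
Moreover, the function $C(q;p)$ is multiplicative in $q$, and $\Gamma_p(R)^p$ tends to the possibly infinite limit $\grC_\infty(p)\prod_\varpi\grC_\varpi(p)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Since $X>2R^3$, the relation \eqref{2.2} identifies $\Omega(R)$ and $\grM(R)$ as measure spaces. Their measure is $O(R^{2k+1})$. The two squared norms in \eqref{2.5} are the norms of $EE^*$ and $\calE\calE^*$ from $L^{p'}$ to $L^p$ on this space, where $p'=p/(p-1)$. By \eqref{2.3}, the kernels of these operators differ by $O(R^3/X)$. H\"older's inequality now gives \eqref{2.5}.

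By Minkowski's integral inequality, norms from $L^2$ to $L^p$ multiply under tensor products when $p\ge2$ (compare \cite{Bec1975}). The Chinese Remainder Theorem therefore shows that $C(q;p)$ is multiplicative, and we also find that $\Gamma_p(R)^p\le C(Q;p)\grC_\infty(p)$. In the other direction, testing $\calE$ on product functions gives $\liminf\Gamma_p(R)^p\ge C(q;p)\grC_\infty(p)$ for each fixed $q$. Since $\sup_qC(q;p)=\prod_\varpi\grC_\varpi(p)$, the last assertion follows.
\end{proof}

We need \eqref{1.2} without the factor $N^\eps$ at every exponent exceeding $2\kappa$. We include a proof, modelled on Tao's $\eps$-removal argument \cite{Tao1999}.

\begin{lemma}\label{lemma2.2}
When $p>2\kappa$, one has $1\ll\Lambda_p\ll1$.
\end{lemma}

\begin{proof}
The lower bound follows by considering $T$ near the origin. For the upper bound, let $\|\gra\|=1$, $F=E\gra$ and $0<\lambda\le1$, and put $\calB=\{\bfalp:|F(\bfalp)|>\lambda\}$. Since $|F|\le1$, it suffices to show for each $\eps>0$ that
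\begin{equation}\label{2.6}
\mu(\calB)\ll\lambda^{-2\kappa-(2\kappa+2)\eps}.
\end{equation}
Put $J=\lceil1/\eps\rceil$ and $R=C\lambda^{-4k}$, with $C$ large in terms of $k$. If $R^{J+1}>R_X$, then $X$ is bounded by a fixed power of $2/\lambda$, and \eqref{2.6} follows from \eqref{1.2}. We may therefore suppose that $R^{J+1}\le R_X$.

By \eqref{2.4}, we have $|T|\le\lambda^2/2$ on $\grm(R)$. We also have
\begin{equation}\label{2.7}
\Gamma_{2\kappa}(R^J;X)\ll\lambda^{-\eps}.
\end{equation}
To see this, apply \eqref{2.5} twice to replace $X$ by the least odd integer exceeding $R^{J(2k+5)}$, and then use \eqref{1.2}.

For a measurable set $\calD\subseteq\calB$, put $g_\calD=1_\calD F/|F|$. By duality,
\begin{equation}\label{2.8}
\lambda^2\mu(\calD)^2\le\|E^*g_\calD\|^2=\iint\overline{g_\calD(\bfalp)}\,g_\calD(\bfalp')T(\bfalp-\bfalp')\d\mu(\bfalp)\d\mu(\bfalp').
\end{equation}
As $|T|\le1$, it follows that some translate $\bfalp_0+\grM(R)$ contains a proportion at least $\lambda^2/4$ of $\calD$. Among the sets $\calD\cap(\bfalp_0+\grM(R^j))$ with $1\le j\le J+1$, there are then two consecutive ones whose measures have ratio at most $(4/\lambda^2)^\eps$.

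Start with $\calD=\calB$. Retain the smaller of these two sets, delete the larger from $\calD$, and repeat until half of $\calB$ has been deleted. We obtain finitely many sets $\calB_i$, each lying in a translate of $\grM(R^J)$. Their union $\calB'$ has measure $\gg\lambda^{2\eps}\mu(\calB)$, and $\calB_i-\calB_j\subseteq\grm(R)$ for $i\ne j$. By \eqref{2.8} and the dual form of \eqref{2.7},
$$\tfrac12\lambda^2\mu(\calB')^2\le\sum_i\|E^*g_{\calB_i}\|^2\ll\lambda^{-2\eps}\sum_i\mu(\calB_i)^{2-1/\kappa}\le\lambda^{-2\eps}\mu(\calB')^{2-1/\kappa}.$$
Hence $\mu(\calB')\ll\lambda^{-2\kappa-2\kappa\eps}$, and \eqref{2.6} follows.
\end{proof}

\section{The concentration of extremal sums}
Let $p>2\kappa$. Fix $p_0$ with $2\kappa<p_0<p$, depending only on $p$ and $k$, and put
$$\theta=1-p_0/p\quad\text{and}\quad\sigma=\theta^2/(2k).$$
Write $\Lambda=\Lambda_p$. Choose $\gra$ with $\|\gra\|=1$ for which $F=E\gra$ has $\|F\|_p=\Lambda$. Since $\|F\|_p\le\|F\|_\infty^\theta\|F\|_{p_0}^{1-\theta}$, Lemma \ref{lemma2.2} shows that $\|F\|_\infty\gg1$. After a translation, we may suppose that $|F({\mathbf 0})|\gg1$. We measure the tail of $F$ by the non-increasing function
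$$y(R)=\Lambda^{-1}\|F\|_{L^p(\grm(R))}.$$

\begin{lemma}\label{lemma3.1}
When $2\le R\le R_X$, one has $y(R)\ll R^{-\sigma/2}$.
\end{lemma}

\begin{proof}
We have $|F(\bfalp)-F({\mathbf 0})|\le2\pi\sum_j|\alpha_j|X^j$, so the integral of $|F|^p$ over $\grM(2)$ is $\gg1$. Hence $y(2)\le y_0$ for some $y_0<1$ independent of $X$.

Put $W=|F|^{p-2}F$. The inner product of $E^*W$ with $\gra$ is $\Lambda^p$, while $\|E^*W\|\le\Lambda\|W\|_{p'}=\Lambda^p$. Thus $E^*W=\Lambda^p\gra$. Define
$$\grb=\Lambda^{-p}E^*(W1_{\grM(R)}).$$
Since $E^*$ has norm $\Lambda$ on $L^{p'}$, we have $\|\grb\|\le1$ and $\|\gra-\grb\|\le y(R)^{p-1}$.

If $\bfalp\in\grm(R^2)$ and $\bfalp'\in\grM(R)$, then $\bfalp-\bfalp'\in\grm(R)$. For $\bfalp\in\grm(R^2)$, we therefore deduce from \eqref{2.4} and Lemma \ref{lemma2.2} that
$$|E\grb(\bfalp)|\ll\|W\|_{p'}\|T\|_{L^p(\grm(R))}\ll R^{-\theta/(2k)}\|T\|_{p_0}^{1-\theta}\ll R^{-\theta/(2k)}.$$
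But $\|E\grb\|_{p_0}\ll1$, and so $\|E\grb\|_{L^p(\grm(R^2))}\ll R^{-\sigma}$. On writing $F=E(\gra-\grb)+E\grb$, we arrive at the recurrence
\begin{equation}\label{3.1}
y(R^2)\le y(R)^{p-1}+CR^{-\sigma}\quad(2\le R\le R_X),
\end{equation}
with $C$ independent of $X$. It is important that the first term has coefficient $1$.

In particular, we have $y(R^2)\le y_0\,y(R)+CR^{-\sigma}$. By iterating, we find a constant $R_1$, which may be taken as large as we please, such that $y(R_1)\le\frac12$ provided that $R_1\le R_X$. If $R_1>R_X$ there is nothing to prove. Define $\eta$ by $R_1^\eta=2$, taking $R_1$ so large that $\eta\le\sigma/4$ and $CR_1^{-\sigma/2}\le\frac12$. When $R\ge R_1$ and $y(R)\le R^{-\eta}$, the recurrence gives
$$y(R^2)\le R^{-3\eta}+\tfrac12R^{-\sigma/2}\le R^{-2\eta}.$$
By induction and monotonicity, we obtain $y(R)\ll R^{-\eta/2}$ for $2\le R\le R_X$.

Finally, since $p-1\ge4$, the recurrence converts any bound $y(R)\ll R^{-\gamma}$ into $y(R)\ll R^{-2\gamma}+R^{-\sigma/2}$. A bounded number of such steps completes the proof.
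\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.3}]
Put $\omega=\sigma p/2$. We have
$$\Lambda^p(1-y(R)^p)\le\Gamma_p(R;X)^p\le\Lambda^p.$$
Lemmata \ref{lemma2.1}, \ref{lemma2.2} and \ref{lemma3.1} therefore give
\begin{equation}\label{3.2}
\Lambda^2=\Gamma_p(R)^2+O(R^{-\omega}+R^{2k+4}/X)\quad(2\le R\le R_X).
\end{equation}
Apply this with two values $R<R'$, and let $X\to\infty$. We find that $\Gamma_p(R')^2=\Gamma_p(R)^2+O(R^{-\omega})$. The limit $\Gamma$ of $\Gamma_p(R')$ is thus finite, and $\Gamma_p(R)^2=\Gamma^2+O(R^{-\omega})$.

Now take $R=X^{1/(4k+10)}$ in \eqref{3.2}. This gives $\Lambda^2=\Gamma^2+O(X^{-\delta})$, with $\delta=\min\{\omega/(4k+10),\frac12\}$. The asymptotic formula follows from \eqref{2.1} and Lemma \ref{lemma2.1}. When $p\ge16k(2k+5)$, we may choose $p_0=p/2$. Then $\omega=p/(16k)\ge2k+5$, and so $\delta=\frac12$.
\end{proof}

\section{A uniform bound for complete sums}
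We now fix a prime $\varpi$, and put
$$B=k\log k\quad\text{and}\quad p_1=k(16B+1).$$
We write $\av{u}$ for the mean value of a function $u$ on $\dbZ_\varpi$, and regard functions on $\dbZ/\varpi^b\dbZ$ as functions on $\dbZ_\varpi$. Let $\calH$ be the group of functions $h(x)=e(\psi(x;\bfr))$ with $\bfr\in(\dbQ_\varpi/\dbZ_\varpi)^k$. Each $h\in\calH$ arises from the same finite number of values of $\bfr$. On the other hand, it has a unique representation in the shape
$$h(x)=e\biggl(r_1\binom x1+\ldots+r_k\binom xk\biggr),\qquad r_j\in\dbQ_\varpi/\dbZ_\varpi.$$
In this way we identify $\calH$ with the dual group of $\dbZ_\varpi^k$.

The next proof adapts a Hausdorff--Young argument familiar from restriction theory for real curves (see Christ \cite{Chr1985}).

\begin{lemma}\label{lemma4.1}
One has $\sum_{h\in\calH}|\av{h}|^{p_1}\le e^{O(B)}$. Moreover, when $u\in L^2(\dbZ_\varpi)$,
\begin{equation}\label{4.1}
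\sum_{h\in\calH}|\av{uh}|^{2p_1}\le e^{O(B)}\av{|u|^2}^{p_1}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the map of $\dbZ_\varpi^k$ to itself whose $j$-th coordinate is $\sum_{i=1}^k\binom{x_i}j$. Its Jacobian is
$$J(\bfx)=\pm\prod_{i<j}(x_i-x_j)\Big/\prod_{0\le j<k}j!.$$
By Newton's identities, each fibre consists of the permutations of a single point. The image of Haar measure therefore has a density $\rho$, equal to $k!\,|J(\bfx)|_\varpi^{-1}$ at the image of almost every $\bfx$. The Fourier coefficients of $\rho$ are the numbers $\av{h}^k$. Put $\beta=1/(16B)$, so that $1+\beta$ and $p_1/k$ are conjugate exponents. The Hausdorff--Young inequality gives
$$\sum_{h\in\calH}|\av{h}|^{p_1}\le\biggl(\int\rho^{1+\beta}\biggr)^{1/\beta}=k!\biggl(\int|J(\bfx)|_\varpi^{-\beta}\d\bfx\biggr)^{16B}.$$
For the first assertion it suffices to show that the last integral is $O(1)$.

When $m$ is a power of $\varpi$, let $n_{m,t}$ be the number of indices $i$ with $x_i\equiv t\pmod m$. Let $P_m$ be the number of pairs $i<j$ with $x_i\equiv x_j\pmod m$. Then
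$$\log|J(\bfx)|_\varpi^{-1}=(\log\varpi)\sum_{m=\varpi,\varpi^2,\ldots}\biggl(P_m-\sum_{0\le j<k}\lfloor j/m\rfloor\biggr),$$
and
$$P_m=\frac12\sum_{t\bmod m}(n_{m,t}-k/m)^2+\frac{k^2}{2m}-\frac k2.$$
The sum $\sum_j\lfloor j/m\rfloor$ is the value of $P_m$ at $\bfx=(0,1,\ldots,k-1)$, so it is at least $k^2/(2m)-k/2$. Hence $\log|J(\bfx)|_\varpi^{-1}\le W_1^2+W_2$, where $W_1\ge0$,
$$W_1^2=(\log\varpi)\sum_{m\le k}\sum_{t\bmod m}(n_{m,t}-k/m)^2\quad\text{and}\quad W_2=(\log\varpi)\sum_{m>k}P_m.$$

The mean of $W_1^2$ is at most $B$, and changing one variable $x_i$ alters $W_1$ by at most $\sqrt{2\log k}$. By the bounded differences inequality \cite{McD1989}, the set on which $W_1\ge\sqrt B+z$ has measure at most $e^{-z^2/B}$ for each $z\ge0$. It follows that $\int\exp(2\beta W_1^2)\d\bfx\ll1$.

Next, we have $W_2=\sum_{i<j}V(x_i-x_j)$, where $V(z)$ is $\log\varpi$ times the number of powers of $\varpi$ that exceed $k$ and divide $z$. Let $m_0$ be the least power of $\varpi$ exceeding $k$, and put $\eta=2\beta k=1/(8\log k)$. Then
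$$\av{e^{\eta V}}-1\le\eta\av{Ve^{\eta V}}\le\frac{\eta\log\varpi}{m_0}\sum_{i\ge1}i\varpi^{\eta i+1-i}\ll\eta m_0^{\eta-1}\log m_0\ll\frac1k.$$
Integrate over $x_k,x_{k-1},\ldots$ in turn, applying H\"older's inequality each time. This gives $\int\exp(2\beta W_2)\d\bfx\le\av{e^{\eta V}}^k\ll1$. The first assertion now follows from Schwarz's inequality.

The composition of the map $u\mapsto(\av{uh})_{h\in\calH}$ with its adjoint is convolution on $\calH$ with the function $h\mapsto\av{h}$. By Young's inequality, its norm from $l^{(2p_1)'}$ to $l^{2p_1}$ is at most the $l^{p_1}$ norm of this function. This proves \eqref{4.1}.
\end{proof}

Let $\calH_0$ be the subgroup of $\calH$ arising from the polynomials $\psi(x;\bfr)$ in which $\bfr$ has order at most $100^k$. Cochrane and Zheng \cite{CZ2001} proved the following uniform version of Hua's bound: when $\varpi\nmid(a_1,\ldots,a_k)$, one has $|S(\varpi^b,\bfa;1)|\le4.41\varpi^{-b/k}$. Consequently
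\begin{equation}\label{4.2}
\operatorname{card}(\calH_0)\le100^{k^2}\quad\text{and}\quad|\av{h}|\le1/20\quad(h\in\calH\setminus\calH_0).
\end{equation}

\section{The rearrangement process}
Let $q$ be a power of $\varpi$. Let $H\subseteq\calH$ be the finite group of functions $e(\psi(x;\bfa)/q)$ on $\dbZ/q\dbZ$, and put $H_0=H\cap\calH_0$. The compact group
$$G=\{\zeta h:\zeta\in\dbC,\ |\zeta|=1,\ h\in H_0\}$$
is invariant under translation of the variable $x$. Give it the Haar measure in which each circle has mass $1$. For a real function $u$ on $\dbZ/q\dbZ$, define
$$Z(u)=\int_G\exp\av{u\Re g}\d g=\sum_{h\in H_0}I_0(|\av{uh}|),$$
where
\begin{equation}\label{5.1}
I_0(t)=\int_0^1e^{t\cos2\pi\theta}\d\theta\asymp\frac{e^t}{\sqrt{1+t}}\quad(t\ge0).
\end{equation}
When $t$ is a constant, write $\phi(t)=\log Z(t)$.

\begin{lemma}\label{lemma5.1}
When $u\ge0$, one has $\log Z(u)\le\av{\phi(u)}$.
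\end{lemma}

\begin{proof}
We first show, by Ginibre's method, that the mixed second derivatives of $\log Z$ are non-negative for $u\ge0$. The derivative with respect to $u(x)$ and $u(y)$ is a positive multiple of
\begin{equation}\label{5.2}
\int_G\int_G\Re\bigl(g(x)-g'(x)\bigr)\Re\bigl(g(y)-g'(y)\bigr)\exp\av{u\Re(g+g')}\d g\d g'.
\end{equation}
The functions $\xi$ with $\xi^2\in G$ form a group, which is a finite union of cosets $c$ of $G$. The union of the sets $c\times c$ is again a compact group. The homomorphism $(\xi,\eta)\mapsto(\xi\eta,\xi\overline\eta)$ maps it onto $G\times G$, and so carries Haar measure to Haar measure. In the variables $\xi$ and $\eta$, the integrand in \eqref{5.2} is
$$4\Im\xi(x)\Im\xi(y)\Im\eta(x)\Im\eta(y)\exp\av{2u\Re\xi\Re\eta}.$$
Expanding the exponential gives a series of terms $P(\xi)P(\eta)$, with $P$ real and with non-negative coefficients. The integral of such a term over $c\times c$ is a square. Thus \eqref{5.2} is non-negative.

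By integrating these derivatives, we find that whenever $u,u'\ge0$, one has
$$\log Z(u)+\log Z(u')\le\log Z(\min\{u,u'\})+\log Z(\max\{u,u'\}).$$
List the $q$ translates of $u$, all of which have the same value of $Z$. Replacing two adjacent functions in the list by their minimum and maximum does not decrease the sum of the values of $\log Z$. A fixed sequence of such replacements, as in a bubble sort, puts the values at every point into increasing order. But at every point these values are $u(1),\ldots,u(q)$ in some order. The sorted list therefore consists of the constant functions with these values, whence $q\log Z(u)\le\sum_{x=1}^q\phi(u(x))$.
\end{proof}

For the rest of this section and the next, let $p=2s$, where $s\ge C_0B^2$ is an integer and $C_0$ is large. In particular, we have $p\ge64p_1$. Let $\nu_t$ be the probability measure $Z(t)^{-1}\exp(t\av{\Re g})\d g$ on $G$, and put $D(g)=\av{1-\Re g}$.

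\begin{lemma}\label{lemma5.2}
When $t\ge p/16$, one has
$$\phi'(t)\le1\quad\text{and}\quad\phi''(t)\le\int D^2\d\nu_t\ll B^2/p^2.$$
\end{lemma}

\begin{proof}
The numbers $\phi'(t)$ and $\phi''(t)$ are the mean and variance of $1-D$ under $\nu_t$, and $D\ge0$. So only the last estimate requires proof.

Suppose first that $t\ge p/32$. When $\frac12\le z\le1$, it follows from \eqref{5.1} that
$$I_0(tz)\ll I_0(t)e^{-t(1-z)}\le I_0(t)z^{t/2}\le I_0(t)z^{p_1}.$$
By \eqref{4.2}, the terms of $Z(t)$ with $|\av{h}|<\frac12$ contribute at most $100^{k^2}e^{t/2}\le I_0(t)$. Lemma \ref{lemma4.1} therefore gives
$$I_0(t)\le Z(t)\le e^{O(B)}I_0(t).$$
For $t\ge p/16$, we deduce that
$$\int e^{tD/2}\d\nu_t=e^{t/2}Z(t/2)/Z(t)\le e^{O(B)}.$$
Thus, for an absolute constant $C$ and every $z\ge0$, the set on which $tD/2>CB+z$ has measure at most $e^{-z}$. The required bound follows.
\end{proof}

For a real function $w$ on $\dbZ/q\dbZ$, define
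$$M(w)=\int\exp\bigl(-p\av{w(1-\Re g)}\bigr)\d\nu_p(g)=e^{-p\av{w}}\frac{Z(p+pw)}{Z(p)}.$$

\begin{lemma}\label{lemma5.3}
Let $L\ge1$, and suppose that $C_0$ is sufficiently large in terms of $L$. Let $w$ be real with $\av{w}=0$, and put $v=\av{w^2}$.
\begin{enumerate}
\item[(i)] If $w\ge-1$, then $M(w)\le e^{pv/4}$.
\item[(ii)] If $pv\le L$, then $M(w)\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $w_1\ge-\frac{15}{16}$ and $\av{w_1}\ge0$. By Lemmata \ref{lemma5.1} and \ref{lemma5.2} and Taylor's theorem,
\begin{equation}\label{5.3}
\log M(w_1)\le\av{\phi(p+pw_1)}-\phi(p)-p\av{w_1}\le CB^2\av{w_1^2},
\end{equation}
where $C$ is absolute.

For (i), take $w_1=\max\{w,-\frac{15}{16}\}$. Since $w\ge-1$, we have $0\le w_1-w\le w^2/16$. Also $0\le1-\Re g\le2$, and so
$$M(w)\le e^{pv/8}M(w_1)\le\exp(pv/8+CB^2v)\le e^{pv/4}.$$

For (ii), take $w_1=\max\{w,-\frac14\}$ and $w_2=w_1-w$, so that $0\le w_2\le w^2$. Schwarz's inequality gives $M(w)^2\le M(2w_1)M(-2w_2)$. By \eqref{5.3}, the first factor is at most $\exp(4CB^2L/p)\le2$. The second is the mean of $e^Y$, where $Y=2p\av{w_2(1-\Re g)}$ lies in $[0,4L]$. Since $\nu_p$ is invariant under translation of $x$, Lemma \ref{lemma5.2} shows that
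$$\int Y\d\nu_p=2p\av{w_2}\int D\d\nu_p\ll LB/p.$$
Hence $M(-2w_2)\le1+e^{4L}\int Y\d\nu_p\le2$.
\end{proof}

\section{The return to a single moment}
Write $\Phi(u)=\sum_{h\in H}|\av{uh}|^p$. This functional is invariant under translation of $u$, and $\Phi(1)\ge1$.

\begin{lemma}\label{lemma6.1}
There is an absolute constant $C_1\ge1$ such that, whenever $w$ is real with $\av{w}=0$ and $\av{w^2}\le\frac14$, one has
$$\Phi(1+w)\le C_1M(w)\Phi(1).$$
\end{lemma}

\begin{proof}
When $0\le z\le2$, it follows from \eqref{5.1} that $z^p\le e^{p(z-1)}\ll I_0(pz)/I_0(p)$. The terms of $\Phi(1+w)$ with $h\in H_0$ therefore contribute
$$\ll Z(p+pw)/I_0(p)=M(w)Z(p)/I_0(p).$$
We have $1-|\av{g}|\le D(g)$, and Lemma \ref{lemma5.2} gives $\int D^2\d\nu_p\le1/(2p)$. So at least half of $Z(p)$ comes from those $h$ for which $z=|\av{h}|$ satisfies $1-z\le p^{-1/2}$. For such $z$ one has
$$I_0(pz)/I_0(p)\ll e^{-p(1-z)}\ll z^p.$$
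Thus $Z(p)/I_0(p)\ll\Phi(1)$, and the contribution of $H_0$ is acceptable.

When $h\in H\setminus H_0$, we see from \eqref{4.2} that $|\av{(1+w)h}|\le\frac1{20}+\frac12$. By \eqref{4.1}, these terms contribute at most
$$(11/20)^{p-2p_1}e^{O(B)}(5/4)^{p_1}\le1.$$
This too is acceptable, since $M(w)\ge1$ by Jensen's inequality and translation invariance.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.2}]
By Lemma \ref{lemma2.1} and the Chinese Remainder Theorem, we may suppose that $q$ is a prime power. Each $h\in H$ arises from the same number of vectors $\bfa$, so we must show that $\Phi(u)\le\av{|u|^2}^s\Phi(1)$. Since $p$ is even, orthogonality gives $\Phi(u)\le\Phi(|u|)$. By homogeneity, it therefore suffices to prove that
\begin{equation}\label{6.1}
\Phi(1+w)\le(1+v)^s\Phi(1),
\end{equation}
when $w\ge-1$, $\av{w}=0$ and $v=\av{w^2}>0$. Put $L=12C_1$, and fix $C_0$ sufficiently large in terms of $L$. There are three cases.

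Suppose first that $v\ge\frac14$. As $|\av{(1+w)h}|\le1$ for every $h$, the bound \eqref{4.1} gives
$$\Phi(1+w)\le e^{O(B)}(1+v)^{p_1}\le(1+v)^s.$$

Suppose next that $L/p\le v\le\frac14$. Then $C_1\le e^{pv/12}$, and Lemmata \ref{lemma5.3}(i) and \ref{lemma6.1} give
$$\Phi(1+w)\le e^{pv/3}\Phi(1)\le(1+v)^s\Phi(1).$$

Finally, suppose that $v<L/p$, and put $z_0=\sqrt{L/(pv)}>1$. For real $z$, the function $\Psi(z)=\Phi(1+zw)$ is a polynomial $\sum_jc_jz^j$, with $c_0=\Phi(1)$. The coefficient $c_1$ is a translation invariant linear functional of $w$. It is therefore a multiple of $\av{w}$, and vanishes. Each summand of $\Psi$ has the shape $(d_0+d_1z+d_2z^2)^s$, with $d_0,d_2\ge0$. Its coefficients are dominated by those of $(d_0+|d_1|z+d_2z^2)^s$. Hence
$$\sum_j|c_j|z_0^j\le\Psi(z_0)+\Psi(-z_0)\le4C_1\Phi(1),$$
where we have applied Lemmata \ref{lemma5.3}(ii) and \ref{lemma6.1} to $\pm z_0w$. It follows that
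$$\Psi(1)\le c_0+z_0^{-2}\sum_{j\ge2}|c_j|z_0^j\le(1+pv/3)\Phi(1)\le(1+v)^s\Phi(1).$$
This confirms \eqref{6.1} in every case.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.1}]
By Theorem \ref{theorem1.2}, the maximum defining $C(Q;2s)$ is attained at $u=1$. Thus $C(Q;2s)$ is the sum of the terms of $\grS(2s)$ with $q\mid Q$. On taking $Q=n!$ and letting $n\to\infty$, we find that $\prod_\varpi\grC_\varpi(2s)=\grS(2s)$. We may suppose that $C_0$ is so large that $2s\ge16k(2k+5)$. The conclusion then follows from Theorem \ref{theorem1.3}.
\end{proof}

\section{An obstruction for odd moments}
Theorem \ref{theorem1.4} reflects the failure of the majorant property at exponents that are not even, first observed by Hardy and Littlewood \cite{HL1935}.

\begin{proof}[The proof of Theorem \ref{theorem1.4}]
Take $\varpi=2$, $n=2^k$ and $s=p/2=n-\frac32$. For $h\in\calH$, let $U_h$ and $V_h$ be the means of $h$ over the even and the odd integers respectively. Put
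$$\Xi(\theta)=\sum_{h\in\calH}|U_h+e(\theta)V_h|^p.$$
Let $u$ take the value $1$ on even integers and $e(\theta)$ on odd integers. As $b\to\infty$, the sum $\sum_{\bfa\bmod 2^b}|S(2^b,\bfa;u)|^p$ tends to a fixed positive multiple of $\Xi(\theta)$. It therefore suffices to show that $\Xi(0)<\int_0^1\Xi(\theta)\d\theta$.

Let $\Delta$ be the forward difference operator. The elements of $\calH$ are the functions $e(P)$, where $P:\dbZ\to\dbQ_2/\dbZ_2$ satisfies $P(0)=0$ and $\Delta^{k+1}P=0$. Each has a least period $2^b$. The operator $\Delta^{k+1}$ sends the indicator function of the odd integers to $\pm2^k$. So the elements with $b\le1$ form a subgroup $\calH_1$ of order $n$, and $\Xi$ has period $1/n$. We claim that
\begin{equation}\label{7.1}
\Sigma=\sum_h|U_hV_h|^s<1,
\end{equation}
where $h$ runs over representatives of the non-trivial cosets of $\calH_1$.

Grant this for the moment. Let $0<y\le1$, and let $m>s$ be even. Write the Fourier coefficient below as a contour integral of $(1+yz)^s(1+y/z)^sz^{-m-1}$, and move the contour onto the cut $(-\infty,-1/y]$. This gives
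$$\int_0^1|1+ye(\theta)|^{2s}e(-m\theta)\d\theta=-\frac{\sin\pi s}\pi y^s\int_{1/y}^\infty\Bigl(t+\frac1t-y-\frac1y\Bigr)^s\frac{\d t}{t^{m+1}}.$$
Here $\sin\pi s=1$. So the value $\gamma_m$ of this expression at $y=1$ is negative, and its modulus in general is at most $y^s|\gamma_m|$. The Fourier coefficients of $|U_h+e(\theta)V_h|^p$ at $\pm m$ are thus at most $|U_hV_h|^s|\gamma_m|$ in modulus. For each positive multiple $m$ of $n$, the coefficients of $\Xi$ at $\pm m$ consequently have real part at most $n\gamma_m(1-\Sigma)<0$. The Fourier series converges absolutely, and summing it at $\theta=0$ gives the required inequality.

It remains to prove \eqref{7.1}. We have $U_hV_h=\av{h}^2-\av{(-1)^xh}^2$, and $(-1)^x$ belongs to $\calH_0$. By \eqref{4.2} and Lemma \ref{lemma4.1}, the elements outside $\calH_0$ contribute at most $2^{s+1}20^{p_1-p}e^{O(B)}$, which is $o(1)$ as $k\to\infty$.

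Now let $h$ have least period $2^b$, with $b\ge2$. Write $h=e(\vartheta)$, where $\vartheta$ is rational-valued with period $2^b$. We may choose $\vartheta(x)$ within $\frac12$ of $(\arg U_h)/(2\pi)$ for even $x$, and within $\frac12$ of $(\arg V_h)/(2\pi)$ for odd $x$. For each primitive $2^b$-th root of unity $\zeta$, put
$$\Theta(\zeta)=\sum_{x\bmod2^b}\vartheta(x)\zeta^x.$$
This sum is unchanged when a function of period $2$ is subtracted from $\vartheta$. Since $1-\cos2\pi t\ge8t^2$ for $|t|\le\frac12$, Parseval's identity yields
\begin{equation}\label{7.2}
|U_hV_h|\le\exp(|U_h|+|V_h|-2)\le\exp\Bigl(-4^{2-b}\sum_\zeta|\Theta(\zeta)|^2\Bigr).
\end{equation}
The function $\Delta^{k+1}\vartheta$ is integer-valued with mean zero, so $(1-\zeta)^k\Theta(\zeta)\in\dbZ[\zeta]$. The numbers $\Theta(\zeta)$ are conjugate to one another. They are non-zero, because $\vartheta$ does not have period $2^{b-1}$.

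When $b=2$, the non-zero Gaussian integer $(1-i)^k\Theta(i)$ determines $h$ modulo $\calH_1$. By \eqref{7.2}, these cosets contribute at most
$$\sum_{\gamma\in\dbZ[i]\setminus\{0\}}\exp(-2s|\gamma|^2/n)=\Bigl(\sum_{j\in\dbZ}e^{-2j^2}\Bigr)^2-1+o(1)<\frac23.$$

When $8\le2^b\le2k$, we use the fact that $1-\zeta$ has norm $2$. Taking norms shows that $|\Theta(\zeta)|\ge2^{-k/4}$ for some $\zeta$. Then \eqref{7.2} gives
\begin{equation}\label{7.3}
|U_hV_h|\le\exp(-k^{-2}2^{-k/2}).
\end{equation}

When $2^b>2k$, put $l=2^{b-1}$ and $P_1(x)=P(x+l)-P(x)$. The coefficients $\binom lj$ are even for $1\le j\le k$. Hence $(1+\Delta)^l-1$ acts as $2\Delta'$ on functions annihilated by $\Delta^{k+1}$, for some $\Delta'\in\Delta\dbZ[\Delta]$. The relation $P(x+2l)=P(x)$ becomes $2(1+\Delta')P_1=0$. As $\Delta'$ is nilpotent, we obtain $2P_1=0$, so that $h(x+l)=\pm h(x)$. Since $P_1\ne0$ and $\Delta^{k+1}P_1=0$, the minus sign occurs among any $k+1$ consecutive integers. Thus $|U_h|+|V_h|\le2-2/(k+1)$, and \eqref{7.3} holds once more.

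The elements of $\calH_0$ with $b\ge3$ therefore contribute at most
$$100^{k^2}\exp(-sk^{-2}2^{-k/2})=o(1).$$
We conclude that $\Sigma<\frac23+o(1)$, which proves \eqref{7.1} for large $k$.
\end{proof}

\end{document}
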